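\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\gmax}{\gamma_{\max}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\alg}{\texttt{LaBIN}}
\allowdisplaybreaks

\title{The Exact Order of the Adaptivity Barrier\\ in Batched Nonparametric Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonparametric contextual bandits with horizon $T$, at most $M$ batches, and an unknown margin parameter. Jiang and Ma showed that the optimal regret inflation lies between $M^{-8}(\log T)^{-1}T^{\psi_M^\star}$ and $M^5(\log T)T^{\psi_M^\star}$, where $\psi_M^\star$ is the value of a convex program. We determine it up to constant factors. It is of order $T^{\psi_M^\star}(\log T)^{-\kappa_M}$, uniformly in $T$ and $M$ and for any fixed number of arms, where $\kappa_M\in(0,1)$ is a Lagrange multiplier of the same program. This locates the number of batches needed for bounded inflation up to an additive constant. We also prove that $\psi_M^\star$ is strictly decreasing in $M$, which was left open. Finally, for two arms and any compact prior range for the margin, we find the number of batches needed to first order. For some ranges, data-dependent batch sizes beat every fixed schedule by a power of $T$.
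\end{abstract}

\section{Introduction}

How much does a learner lose by not knowing how hard its problem is? In nonparametric contextual bandits played online, not knowing the margin parameter $\alpha$ costs at most a constant factor in regret \citep{PR13}. This changes when rewards are revealed in only $M$ batches, because the best batch sizes depend on $\alpha$. \citet{JM25b} measured the loss by the \emph{regret inflation}, the worst-case ratio between the regret of a policy and the minimax regret with $\alpha$ known. For two arms, their main theorem bounds its optimal value $\RI^\star$ by
\begin{equation}\label{eq:JM}
M^{-8}(\log T)^{-1}\,T^{\psi_M^\star}\lesssim\RI^\star\lesssim M^5(\log T)\,T^{\psi_M^\star}.
\end{equation}
The two sides differ by a factor $M^{13}\log^2T$. Near the transition $M\asymp\log\log T$ this gap can exceed $T^{\psi_M^\star}$ itself, and \eqref{eq:JM} does not show that the inflation is bounded for any $M$. We therefore ask:
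\begin{center}\emph{What is the price of an unknown margin up to a constant factor, and exactly when does it vanish?}\end{center}

We prove that
\[
\RI^\star\asymp T^{\psi_M^\star}(\log T)^{-\kappa_M}
\]
for all $T$ and $M$, with an explicit $\kappa_M\in(0,1)$. The upper bound comes from a new algorithm that runs elimination at many confidence levels at once and pays no logarithmic factor. The lower bound holds for data-dependent batch sizes and loses no power of $M$. The same two arguments give the minimax regret with known margin up to constants.

We then address two points left open by \citet{JM25b}. First, $\psi_M^\star$ is strictly decreasing for all $M$; they proved this for $M\le4$. Second, suppose that $\alpha$ is known to lie in a set $\cK$. They showed that their program gives the right exponent if $\cK$ lies above $d/(2\beta)$, where $d$ is the dimension and $\beta$ the smoothness, or if the batch sizes are fixed in advance. We show that the statement is false without these restrictions and that the threshold $d/(2\beta)$ is exact.

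\subsection{Related work}

\paragraph{Contextual bandits.} The model with smooth rewards and a margin condition is that of \citet{RZ10}. \citet{PR13} obtained the online minimax rate without logarithms in $T$ by successive elimination on a dyadic tree. Our tests are of the same kind.

\paragraph{Batch learning.} Batched multi-armed bandits were studied by \citet{PRCS16} and \citet{GHRZ19}. The latter introduced the reference grid that we use against data-dependent batch sizes. \citet{JM25a} found the nonparametric rate with known margin up to logarithms; see also \citet{Arya25}. For kernelized bandits, \citet{MCS26} remove a factor $M$ from the upper bound by letting the last batch dominate. Our geometric weights serve the same purpose, and we use them in the lower bound too. The lower bounds for data-dependent batch sizes in these papers lose a power of $M$.

\paragraph{Adaptation.} The closest work is \citet{JM25b}. The inflation criterion, the convex program, its recursion, and the use of one slab of bumps per batch in the lower bound are theirs. We reprove everything we need from that paper. Our nested confidence levels are in the spirit of \citet{Lep90}. \citet{Feng26} uses data-dependent batch sizes to adapt to the zooming dimension in Lipschitz bandits. Our results on general knowledge sets rest on the classical fact that detecting a signal is easier than estimating it \citep{BR88,IS03}.

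\subsection{Notation and paper organization}
We write $[n]=\{1,\dots,n\}$ and $S_n(x)=1+x+\dots+x^{n-1}$. The constants $c,C$ and those in $\lesssim,\gtrsim,\asymp$ depend only on $d$, $\beta$, the number of arms and the class constants below. They never depend on $T$, $M$ or $\alpha$. Our bounds are trivial for bounded $T$, so the proofs assume that $T$ is large.

Section~\ref{sec:setup} gives the setup and Section~\ref{sec:main} the main results. Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:disc} treats general knowledge sets and monotonicity.

\section{Problem setup and the regret inflation criterion}\label{sec:setup}

\subsection{Model and assumptions}
There are $K\ge2$ arms. The vectors $(X_t,Y_t^{(1)},\dots,Y_t^{(K)})$, $t\in[T]$, are i.i.d.\ with law $P$. Here $X_t\in[0,1]^d$ has law $P_X$, and $Y_t^{(a)}\in[0,1]$ has conditional mean $f^{(a)}(X_t)$. Let $\Delta_a(x)=\max_{a'}f^{(a')}(x)-f^{(a)}(x)$. Let $\Delta(x)$ be the smallest positive value among the $\Delta_a(x)$, or $0$ if there is none. For $K=2$ this is $|f^{(1)}(x)-f^{(2)}(x)|$.

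\paragraph{Batch policies.} An $M$-batch policy $\pi$ chooses a grid $0=t_0\le t_1\le\dots\le t_M=T$, where $t_i$ may depend on what is known at time $t_{i-1}$. In a round $t\in(t_{i-1},t_i]$ it pulls an arm $a_t$, knowing the contexts up to $t$ and the rewards $Y_s=Y_s^{(a_s)}$ for $s\le t_{i-1}$. It may use an independent random seed. It has a \emph{fixed grid} if the $t_i$ are chosen in advance. Its regret is $R_T(\pi;P)=\E\sum_t\Delta_{a_t}(X_t)$.

\paragraph{Distributional assumptions.} Fix $\beta\in(0,1]$. For $K=2$ the following are the assumptions of \citet{JM25b}.

\begin{assumption}[Bounded density]\label{as:dens}
$\underline c\,r^d\le P_X(B(x,r))\le\bar c\,r^d$ for $x\in\operatorname{supp}P_X$ and $r\in(0,1]$, where $B(x,r)$ is the $\ell_\infty$ ball.
\end{assumption}
\begin{assumption}[Smoothness]
$|f^{(a)}(x)-f^{(a)}(x')|\le L\|x-x'\|_2^\beta$ for all $a,x,x'$.
\end{assumption}
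\begin{assumption}[Margin]
$P_X(0<\Delta(X)\le\delta)\le D_0\delta^\alpha$ for $0<\delta\le\delta_0$.
\end{assumption}

Let $\cP_\alpha$ be the resulting class, for $\alpha\in[0,d/\beta]\cup\{\infty\}$, with $\delta^\infty=0$. The class constants are fixed and known. A lower bound needs them to leave room for hard instances. For example, if $D_0$ is very small, then all nonzero gaps in the two-armed class $\cP_{d/\beta}$ are bounded away from zero. We make this requirement explicit and assume throughout that
\begin{equation}\label{eq:const}
\underline c\le2^{-d},\quad\bar c\ge4^d,\quad0<\delta_0<\tfrac12,\quad D_0\ge4c_L^{-d/\beta},\qquad\text{where }c_L=\min(L,2)/8.
\end{equation}

\subsection{Oracle regret with known margin}
Let $R_T^\star(\alpha)=\inf_\pi\sup_{P\in\cP_\alpha}R_T(\pi;P)$, the infimum being over $M$-batch policies. Put
\[
\rho=\frac\beta{2\beta+d},\quad\gamma(\alpha)=\rho(1+\alpha),\quad\gmax=1-\rho,\quad h_M(\gamma)=\frac1{S_M(\gamma)}=1-\gamma+e_M(\gamma),\quad e_M(\gamma)=\frac{\gamma^M}{S_M(\gamma)}.
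\]
As $\alpha$ ranges over $[0,d/\beta]$, $\gamma(\alpha)$ ranges over $\cS_0=[\rho,\gmax]\supseteq[1/3,2/3]$.

\begin{proposition}\label{pr:oracle}
For all $T\ge3$ and $M\ge2$, we have $R_T^\star(\alpha)\asymp T^{h_M(\gamma(\alpha))}$ for $\alpha\in[0,d/\beta]$, and $R_T^\star(\infty)\asymp\log T$.
\end{proposition}
\noindent The earlier bounds had prefactors $M^{-4}$ and $M\log T$. See Appendix~\ref{app:oracle} for the proof.

\subsection{The regret inflation criterion}
A \emph{knowledge set} is a compact set $\cK\subseteq[0,d/\beta]\cup\{\infty\}$ with at least one finite element. Define
\[
\RI_\cK(\pi)=\sup_{\alpha\in\cK}\sup_{P\in\cP_\alpha}\frac{R_T(\pi;P)}{R_T^\star(\alpha)},\qquad\RI_\cK^\star=\inf_\pi\RI_\cK(\pi)\ge1.
\]
We drop the subscript for the full set $\cK=[0,d/\beta]\cup\{\infty\}$.

\section{The exact order of the optimal regret inflation}\label{sec:main}

\subsection{Key variational problem}
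An \emph{exponent grid} is a vector $\bm u$ with $0\le u_1\le\dots\le u_M=1$. Put $\eta_1(\bm u,\gamma)=u_1$ and $\eta_i(\bm u,\gamma)=u_i-\gamma u_{i-1}$ for $i\ge2$. For a nonempty compact $\cS\subseteq\cS_0$ and $0\le b\le h_M(\max\cS)$, let
\[
\psi_M(\cS,b)=\min_{\bm u}\max\Big\{u_1-b,\ \max_{2\le i\le M}\max_{\gamma\in\cS}\big[\eta_i(\bm u,\gamma)-h_M(\gamma)\big]\Big\}.
\]
The exponent in \eqref{eq:JM} is $\psi_M^\star=\psi_M(\cS_0,0)$. The parameter $b$ records the benchmark for the first batch. To a knowledge set we attach
\[
\cS_\cK=\gamma(\cK\setminus\{\infty\}),\qquad b_\cK=\begin{cases}b_T:=\log\log T/\log T,&\infty\in\cK,\\h_M(\max\cS_\cK),&\infty\notin\cK,\end{cases}
\]
so that $T^{b_\cK}\asymp R_T^\star(\max\cK)$.

The dual variables are \emph{chains} $\bm\gamma=(\gamma_2,\dots,\gamma_M)\in\cS^{M-1}$. With $p_i=\prod_{j>i}\gamma_j$ for $i\in[M]$, define
\[
v(\bm\gamma)=\frac{p_1-\sum_{i=2}^Mp_ie_M(\gamma_i)}{\sum_{i=1}^Mp_i},\qquad\kappa(\bm\gamma)=\frac{p_1}{\sum_{i=1}^Mp_i}.
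\]
By Proposition~\ref{pr:var} below, $v$ has a unique maximizer $\bm\gamma^\star$ on $\cS_0^{M-1}$, and $\psi_M^\star=v(\bm\gamma^\star)$. We set $\kappa_M=\kappa(\bm\gamma^\star)$.

\subsection{Optimal regret inflation}
\begin{theorem}\label{th:main}
There are constants $c_1,c_2>0$ such that the following hold for all $T\ge3$ and $M\ge2$.
\begin{enumerate}
\item Every $M$-batch policy satisfies $\RI(\pi)\ge c_1T^{\psi_M^\star}(\log T)^{-\kappa_M}$.
\item Some $M$-batch policy with a fixed grid satisfies $\RI(\hat\pi)\le c_2T^{\psi_M^\star}(\log T)^{-\kappa_M}$.
\end{enumerate}
\end{theorem}
For example, $\psi_2^\star=\gmax/(1+\gmax)^2$ and $\kappa_2=\gmax/(1+\gmax)$. The power of the logarithm is negative because the oracle itself pays $\log T$ when $\alpha=\infty$. This allows a longer first batch, and $\kappa_M$ is the multiplier of that constraint.

\subsection{Structural properties of the variational problem}
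\begin{proposition}\label{pr:var}
Let $M\ge2$ and $\psi=\psi_M(\cS,b)$.
\begin{enumerate}
\item We have $\psi=\max_{\bm\gamma\in\cS^{M-1}}\{v(\bm\gamma)-b\kappa(\bm\gamma)\}$. An optimal grid is
\begin{equation}\label{eq:rec}
u_1=\psi+b,\qquad u_i=\psi+\min_{\gamma\in\cS}\{\gamma u_{i-1}+h_M(\gamma)\}\quad(2\le i\le M).
\end{equation}
It satisfies $u_i-u_{i-1}\ge\psi$ and $u_2-u_1\ge\rho^2/4$. The minimizers $\gamma_i$ in \eqref{eq:rec} are nonincreasing in $i$.
\item For every $\gamma\in\cS$, we have $\gamma^{M-1}h_M(\gamma)\big(h_M(\gamma)-b\big)\le\psi\le(\max\cS)^{M-1}$.
\item The maximizer $\bm\gamma^\star$ is unique, and $T^{\psi_M(\cS_0,b_T)}\asymp T^{\psi_M^\star}(\log T)^{-\kappa_M}$.
\item Let $\cS=\cS_0$, $b\le\rho^2/200$ and $M\ge3$. Then $\gamma_M>1/3$. If $M\ge10$, then $\gamma_M>1/2$. If $M\le9$, then $u_{j-2}\le(\gamma_j+\frac12)u_{j-1}$ for $3\le j\le M$.
\end{enumerate}
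\end{proposition}
\noindent Part~4 is a version of an inequality that \citet{JM25b} verify with the help of plots. Our proof, in Appendix~\ref{app:var}, reduces it to one short table.

\subsection{How many batches suffice for bounded inflation?}
Part~2 gives $\rho^2\gmax^{M-1}\le\psi_M^\star\le\gmax^{M-1}$, and clearly $\kappa_M\le\gmax^{M-1}$. Theorem~\ref{th:main} therefore has the following consequence.
\begin{corollary}
Along any sequence $M=M(T)\ge2$, the inflation $\RI^\star$ is bounded if and only if
\[
M\ge\frac{\log\log T}{\log(1/\gmax)}-O(1).
\]
\end{corollary}
\noindent The earlier guarantee was an inflation of $O((\log\log T)^5\log T)$ for $M\ge C\log\log T$. From now on let $M_T=1+\lceil\log\log T/\log(1/\gmax)\rceil$, so that $\gmax^{M_T-1}\le1/\log T$.

\section{The \alg{} algorithm: adaptation without logarithms}\label{sec:alg}

Eliminating an arm for good requires confidence $1-T^{-c}$, and this costs a logarithm in every batch. \alg{} (LAyered BINning) instead keeps nested lists of arms. Higher layers use coarser cells and are more reliable, and they are sampled more rarely. A mistake in a low layer is overruled by the layers above it.

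\subsection{Parameters}
Let $2\le M\le M_T$. Let $\bm u$ be an exponent grid with $T^{u_1}\ge\log T$ and $u_2-u_1\ge\rho^2/4$. The batch lengths are
\[
n_1=\lceil C_0T^{u_1}\rceil,\qquad n_j=\lceil2^{(d+3)(j-M)}T^{u_j}\rceil\quad(2\le j\le M),
\]
where $C_0$ is a large constant. Play stops at time $T=n_M$. For large $T$ we have $n_{j+1}\ge2^{d+2}n_j$. Hence the integers
\[
\ell_j=\Big\lfloor\frac1{2\beta+d}\log_2\frac{n_j}{M-j}\Big\rfloor\quad(j<M),\qquad\ell_M=\ell_{M-1}+1
\]
satisfy $1\le\ell_1<\dots<\ell_M$.

A \emph{cell} is a half-open dyadic cube of $\mathbb R^d$. For a cell $C$ of side $r$, let $C^+$ be the concentric half-open cube of side $5r$. On $C^+$ each $f^{(a)}$ varies by at most $\epsilon(r)=L(5\sqrt d\,r)^\beta$. Let $r_*\le1$ be the largest power of two with $9\epsilon(r_*)\le\delta_0$. For $k\ge0$ put
\[
r_{k,j}=r_*\min\{1,2^{k-\ell_j}\},\qquad q_k=(1-2^{-\nu})2^{-k\nu},\qquad\nu=d+\tfrac32\beta.
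\]
The side $r_{k,j}$ is nondecreasing in $k$ and nonincreasing in $j$. Moreover, $r_{k,j+1}\le r_{k,j}/2$ when $k<\ell_{j+1}$.

\subsection{The layered procedure}
After batch $j$ the policy holds nonempty lists $\cI_{0,j}(y)\subseteq\cI_{1,j}(y)\subseteq\dots\subseteq[K]$ for $y\in\mathbb R^d$. The list $\cI_{k,j}$ is constant on cells of side $r_{k,j}$. Initially $\cI_{k,0}=[K]$.

\paragraph{A round $t$ of batch $j$.} Draw a layer $k$ with probability $q_k$, and replace it by $0$ if $k\ge\ell_j$. Draw $C$ uniformly among the $5^d$ cells of side $r_{k,j}$ with $X_t\in C^+$. Pull a uniformly random arm of $\cI_{k,j-1}(C)$, and record the round in the \emph{test} $(k,j,C)$. The candidates of this test are the arms of $\cI_{k,j-1}(C)$.

In batch~1, also draw in the same way an independent cell $C'$ of side $r_*$. Record the round in the \emph{screening test} of $C'$ as well. Its candidates are all the arms.

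\paragraph{The end of batch $j<M$.} Consider a test on a cell of side $r$. Let $\bar Y_a$ be the average recorded reward of candidate $a$, or $0$ if there is none. Candidate $a$ \emph{survives} if $\bar Y_a\ge\max_{a'}\bar Y_{a'}-5\epsilon(r)$, the maximum being over candidates. Let $\cJ_{k,j}(y)$ and $\cI_*(y)$ be the survivors of the layer-$k$ test and of the screening test whose cells contain $y$. Set $\cI_{k,j}=\cI_*$ for $k\ge\ell_j$. Then, for $k=\ell_j-1,\dots,0$, set
\[
\cI_{k,j}(y)=\begin{cases}\cJ_{k,j}(y)\cap\cI_{k+1,j}(y)&\text{if this is nonempty},\\\cI_{k+1,j}(y)&\text{otherwise}.\end{cases}
\]
Drawing a neighboring cell is useful because Assumption~\ref{as:dens} bounds the mass of balls from below, but not that of cells.

\subsection{Regret guarantee}
\begin{theorem}\label{th:upper}
The policy \alg{} with grid $\bm u$ has regret $\lesssim T^{u_1}$ on $\cP_\infty$. For every $\alpha\in[0,d/\beta]$, it has regret $\lesssim T^{\max_i\eta_i(\bm u,\gamma(\alpha))}$ on $\cP_\alpha$.
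\end{theorem}

This gives the upper bound in Theorem~\ref{th:main}. Indeed, take any knowledge set and use the grid \eqref{eq:rec} for $(\cS_\cK,b_\cK)$. Theorem~\ref{th:upper} and Proposition~\ref{pr:oracle} yield
\begin{equation}\label{eq:upperK}
\RI_\cK(\hat\pi)\lesssim T^{\psi_M(\cS_\cK,b_\cK)}
\end{equation}
for $M\le M_T$. For $M>M_T$, use only $M_T$ batches. Since $T^{\psi_{M_T}(\cS_\cK,b)}\lesssim1$ and $T^{e_{M_T}(\gamma)}\lesssim1$, the inflation is then bounded, and \eqref{eq:upperK} holds again. For the full set, combine \eqref{eq:upperK} with part~3 of Proposition~\ref{pr:var}.

\subsection{Proof of Theorem~\ref{th:upper}}
\paragraph{Step 1: one test.} Call a test on a cell $C$ of side $r$ \emph{accurate} if each candidate $a$ has a recorded round and the average of $Y_t-f^{(a)}(X_t)$ over its recorded rounds is at most $\epsilon(r)$ in absolute value. In that case $|\bar Y_a-f^{(a)}(x)|\le2\epsilon(r)$ for every $x\in C^+\cap[0,1]^d$. Therefore:
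\begin{itemize}
\item[(i)] every candidate with $\Delta_a(x)\le\epsilon(r)$ survives;
\item[(ii)] if some candidate is optimal at $x$, then every survivor has $\Delta_a(x)\le9\epsilon(r)$.
\end{itemize}
Say that $C$ is \emph{near the support} if it is within $\ell_\infty$ distance $r$ of a point of $\operatorname{supp}P_X$. Then $P_X(C^+)\ge\underline c(r/2)^d$.

Consider the test $(k,j,C)$ for such a cell, and condition on the earlier batches. The number $N$ of rounds recorded with a given candidate is binomial with parameters $n_j$ and $p\gtrsim q_kr^d$. By Hoeffding's inequality, conditionally on the contexts and the policy's draws, this candidate violates accuracy with probability at most
\[
2\,\E\exp(-2N\epsilon(r)^2)\le2\exp(-n_jp\,\epsilon(r)^2).
\]
Since $n_jq_kr_{k,j}^{2\beta+d}\gtrsim(M-j)2^{k\beta/2}$, we obtain
\begin{equation}\label{eq:acc}
\mathbb P\big(\text{test }(k,j,C)\text{ is inaccurate}\big)\le2K\exp\big(-c(M-j)2^{k\beta/2}\big).
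\end{equation}
Likewise, a screening test near the support is inaccurate with probability at most $2K\exp(-cn_1)$. This is at most $T^{-2}$ if $C_0$ is large.

\paragraph{Step 2: the lists.} Consider a round of batch $i+1$ with context $x\in\operatorname{supp}P_X$, layer $l$ and cell $C$. For $k\ge l$ and $j\le i$ we have $\operatorname{dist}_\infty(x,C)\le2r_{l,i+1}\le r_{k,j}$. So the cell of side $r_{k,j}$ containing $C$ is near the support, and its enlargement contains $x$. The same holds for the cell of side $r_*$ containing $C$. Call the tests on these cells \emph{relevant}.

\begin{lemma}\label{le:lists}
Let $k\ge l$. Suppose that the relevant screening test and all relevant tests in layers $k'\ge k$ are accurate. Then
\[
\{a:\Delta_a(x)\le\epsilon(r_{k,i})\}\subseteq\cI_{k,i}(C)\subseteq\{a:\Delta_a(x)\le9\epsilon(r_{k,i})\}.
\]
\end{lemma}
\begin{proof}
Let $\Delta_a(x)\le\epsilon(r_{k,i})$. We show that $a\in\cI_{k',j}(C)$ for all $k'\ge k$ and $j\le i$, by induction on $j$ and then downward on $k'$. The case $j=0$ is trivial. If $k'\ge\ell_j$, apply (i) to the screening test. Otherwise $a$ is a candidate in layer $k'$, so $a\in\cJ_{k',j}(C)$ by (i). Also $a\in\cI_{k'+1,j}(C)$, and the claim follows.

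This argument applies to the optimal arms. Hence, if $k<\ell_i$, the intersection defining $\cI_{k,i}(C)$ is nonempty, and (ii) gives the second inclusion. If $k\ge\ell_i$, apply (ii) to the screening test.
\end{proof}

\paragraph{Step 3: one round.} Define
\[
G(z)=\int\max_a\big[\Delta_a(x)\one\{\Delta_a(x)\le z\}\big]\,dP_X(x).
\]
For $z\le\delta_0$ we have $G(z)\le D_0z^{1+\alpha}$ on $\cP_\alpha$, and $G(z)=0$ on $\cP_\infty$.

Let $\hat k$ be the least $k\ge l$ such that all relevant tests in layers $k'\ge k$ are accurate. If the screening test is accurate, the arm pulled lies in $\cI_{l,i}(C)\subseteq\cI_{\hat k,i}(C)$, so its gap is at most $9\epsilon(r_{\hat k,i})$. The event $\hat k=k$ requires that $l=k$ or that a relevant test in layer $k-1$ is inaccurate. The triple $(x,l,C)$ is independent of the earlier batches. Summing \eqref{eq:acc} over $j$ therefore gives $\mathbb P(\hat k=k\mid x)\lesssim2^{-k\nu}$, uniformly in $M$. So the expected regret of the round is at most
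\begin{equation}\label{eq:round}
T^{-2}+C\sum_{k\ge0}2^{-k\nu}G\big(9\epsilon(r_{k,i})\big).
\end{equation}

\paragraph{Step 4: summing over batches.} On $\cP_\infty$ the sum in \eqref{eq:round} vanishes, so the regret is at most $n_1+1$.

On $\cP_\alpha$, put $\gamma=\gamma(\alpha)$. Since $\beta(1+\alpha)\le\nu-\beta/2$, the $k$th term satisfies
\begin{equation}\label{eq:term}
2^{-k\nu}G\big(9\epsilon(r_{k,i})\big)\lesssim2^{-k\beta/2}\Big(\frac{M-i}{n_i}\Big)^\gamma.
\end{equation}
As $1-\gamma\ge\rho$, these terms contribute to batch $j\ge2$ a regret of order at most
\begin{equation}\label{eq:batch}
n_j\Big(\frac{M-j+1}{n_{j-1}}\Big)^\gamma\lesssim(M-j+1)\,2^{-\rho(M-j)}\,T^{\eta_j(\bm u,\gamma)}.
\end{equation}
The prefactors have a bounded sum, and the first batch costs at most $n_1$. \qed

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Proof overview}
A pigeonhole argument over the $M$ batches normally loses powers of $M$. We give batch $i$ the weight $w_i=2^{i-M-1}$ in place of $1/M$. To pay for this, we delay the $i$th reference time by a factor that is geometric in $M-i$. The delays cost only a constant because $\gamma\le1-\rho$.

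\begin{theorem}\label{th:lower}
There is a constant $C_1$ with the following property. Let $\bm u$ be an exponent grid with $T^{u_i-u_{i-1}}\ge C_1$ for $2\le i\le M$. Let $d/\beta\ge\alpha_2\ge\dots\ge\alpha_M\ge0$ and $\gamma_i=\gamma(\alpha_i)$. Let $\pi$ be an $M$-batch policy, and assume one of the following:
\begin{itemize}
\item[(a)] $\pi$ has a fixed grid;
\item[(b)] $\alpha_2=\dots=\alpha_M$;
\item[(c)] $\gamma_M\ge1/2$;
\item[(d)] $M\le9$ and $u_{j-2}\le(\gamma_j+\frac12)u_{j-1}$ for $3\le j\le M$.
\end{itemize}
Then either $\sup_{\cP_\infty}R_T(\pi;P)\gtrsim T^{u_1}$, or $\sup_{\cP_{\alpha_i}}R_T(\pi;P)\gtrsim T^{\eta_i(\bm u,\gamma_i)}$ for some $i\ge2$.
\end{theorem}

To apply this, let $\cS\subseteq\cS_\cK$ be compact and $\psi=\psi_M(\cS,b_\cK)$. Take the grid and the chain from \eqref{eq:rec}. We claim that any of (a)--(d) implies
\begin{equation}\label{eq:lowerK}
\RI_\cK(\pi)\gtrsim T^{\psi_M(\cS,b_\cK)}.
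\end{equation}
If $T^\psi<C_1$, this follows from $\RI_\cK(\pi)\ge1$. Otherwise Theorem~\ref{th:lower} applies, since $u_i-u_{i-1}\ge\psi$. We have $u_1=\psi+b_\cK$, $\cP_\infty\subseteq\cP_{\max\cK}$ and $\eta_i(\bm u,\gamma_i)=\psi+h_M(\gamma_i)$. So Proposition~\ref{pr:oracle} gives \eqref{eq:lowerK}.

For the full set, (b) holds when $M=2$, and part~4 of Proposition~\ref{pr:var} gives (c) or (d) when $M\ge3$. Part~3 then yields the lower bound in Theorem~\ref{th:main}.

\subsection{The hard instance construction}\label{sec:hard}
In all instances, arm~1 has Bernoulli rewards with mean $\frac12+g(x)$, and every other arm pays $\frac12$. Two instances $P_\pm\in\cP_\infty$ have uniform contexts and $g\equiv\pm\Delta_0$, where $\Delta_0=(\delta_0+\frac12)/2$. The others depend on powers of two $r_2>\dots>r_M$ with $r_i\le w_i$.

\paragraph{Step 1: the covariate distribution.} For $2\le i\le M$, tile the slab $[w_i,2w_i)\times[0,1)^{d-1}$ by $Z_i=w_ir_i^{-d}$ cells of side $r_i$. Tile the rest of $[0,1)^d$ by cells of side $w_2$. The \emph{core} of a tile is the closed concentric cube of half its side. Let $P_X$ be uniform on the union of the cores. Its density is $2^d$ there, and the mass of each tile equals its volume.

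Clearly $P_X(B(x,r))\le4^dr^d$. Let $x$ lie in the core of a tile of side $s$. If $r<s$, the ball meets this core in volume at least $(r/2)^d$. If $r\ge s$, the ball contains a cell of side greater than $r/2$ that is a union of tiles. In both cases $P_X(B(x,r))\ge(r/2)^d$, so Assumption~\ref{as:dens} holds.

\paragraph{Step 2: the rewards.} Let $s_i$ be the least member of $\{1,2,4,\dots\}$ with $s_i\ge w_ir_i^{\alpha_i\beta-d}$. Then $s_i$ divides $Z_i$, and $s_i\le1+2w_ir_i^{\alpha_i\beta-d}$. Split the tiles of slab $i$ into $s_i$ groups of equal size. Independently in each group, choose a uniformly random \emph{active} tile $C$ and a uniformly random sign $\sigma$. On this tile put
\[
g(x)=\sigma c_L\min\{r_i,\,4\operatorname{dist}_\infty(x,\partial C)\}^\beta,
\]
which equals $\sigma c_Lr_i^\beta$ on the core. We call this random configuration \emph{level $i$}. The prior $Q_i$ draws levels $2,\dots,i$ independently and sets $g=0$ elsewhere.

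Every such $g$ is $\beta$-H\"older with constant $8c_L\le L$. To check the margin, fix $\delta$, and let $\bar r$ be the largest $r_j$ with $j\le i$ and $c_Lr_j^\beta\le\delta$. If there is none, the probability below is zero. Otherwise, since $\alpha_j\ge\alpha_i$,
\[
P_X(0<\Delta\le\delta)\le\sum_{j\le i:\,r_j\le\bar r}\big(r_j^d+2w_jr_j^{\alpha_j\beta}\big)\le4\bar r^{\alpha_i\beta}\le D_0\delta^{\alpha_i}
\]
by \eqref{eq:const}. So $Q_i$ is supported on $\cP_{\alpha_i}$. We also write $Q_i$ for the joint law of the instance, the seed and the data.

\subsection{Lower bounding the regret on an event}
\begin{lemma}\label{le:event}
Let $Q=Q_m$ with $m\ge i$, and let $n<t$. Let $A$ be an event determined by the seed and the first $n$ rounds. Suppose that on $A$ the arm $a_t$ does not depend on rewards after round $n$. Then the expected regret of round $t$ under $Q$ is at least
\[
\tfrac12c_Lw_ir_i^{\beta(1+\alpha_i)}\Big(Q(A)-\sqrt{nr_i^{2\beta+d}}\Big)_+.
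\]
\end{lemma}
\begin{proof}
Fix a group of level $i$, and condition on the whole instance except the sign of its active tile. Let $\mu_\pm$ be the two resulting laws of the seed, the first $n$ rounds and $X_{n+1},\dots,X_{t-1}$. With $a=c_Lr_i^\beta\le1/4$, their Kullback--Leibler divergence is at most $nr_i^d\cdot64a^2/3$. Pinsker's inequality gives $\mathrm{TV}(\mu_+,\mu_-)\le(nr_i^{2\beta+d})^{1/2}$.

The context $X_t$ is independent of these data and lies in the core of the tile with probability $r_i^d$. Given such a value of $X_t$, the probabilities of a suboptimal pull under the two signs sum to at least
\[
\int_A\min(d\mu_+,d\mu_-)\ge\tfrac12\big(\mu_+(A)+\mu_-(A)\big)-\mathrm{TV}(\mu_+,\mu_-).
\]
Such a pull costs $a$. Average over the conditioning, sum over the $s_i$ groups, and use $s_ir_i^d\ge w_ir_i^{\alpha_i\beta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
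Put $\Lambda=2^{(d+7)/\rho}$, $C_1=2^{2d+7}\Lambda$ and $T_i=\lceil\Lambda^{M-i}T^{u_i}\rceil$. Then $T_M=T$ and $T_i\ge2^{2d+6}T_{i-1}$. For a constant $c_0\in(0,1]$ chosen below, let $r_i$ be the largest power of two with
\begin{equation}\label{eq:ri}
T_{i-1}r_i^{2\beta+d}\le c_0w_i^{d+4}.
\end{equation}
Then $r_i\le w_i$ and $r_{i+1}\le r_i/2$, as the construction requires.

\paragraph{Step 1: the pivotal batch.} Let $A_i$ be the event that $i$ is the first index with $t_i\ge T_i$. These events partition the sample space. The event $A_i$ is determined by the seed and the first $T_{i-1}$ rounds, where $T_0=0$. On $A_i$, no arm up to round $T_i$ depends on rewards after round $T_{i-1}$. Since $\sum_iw_i<1$, some $i$ has $Q_M(A_i)\ge w_i$.

Suppose that $i=1$. The event $A_1$ depends only on the seed, and on it the first $T_1$ arms ignore all rewards. So one of $P_\pm$ causes regret at least $\Delta_0w_1T_1/2\gtrsim T^{u_1}$. From now on let $i\ge2$.

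\paragraph{Step 2: indistinguishability.} We find $Q\in\{Q_i,Q_M\}$, supported on $\cP_{\alpha_i}$, such that
\begin{equation}\label{eq:QA}
Q(A_i)\ge c'w_i^2,
\end{equation}
where $c'\in(0,1]$ does not depend on $c_0$. In case (a) take $Q=Q_i$, since $A_i$ does not depend on the data. In case (b) take $Q=Q_M$.

In cases (c) and (d) take $Q=Q_i$, and put $n=T_{i-1}$. Let $\chi^2$ be the divergence of $Q_M$ from $Q_i$, as laws of the seed, levels $2,\dots,i$ and $(X_t,Y_t^{(1)})_{t\le n}$. By Cauchy--Schwarz, $Q_M(A_i)^2\le(1+\chi^2)Q_i(A_i)$. So it suffices to bound $\chi^2$ by a constant.

Let $g,g'$ be independent copies of the sum of the levels $j>i$. The likelihood ratio of one round is $1+2g(X)(2Y^{(1)}-1)$. Hence
\[
1+\chi^2=\E\Big(1+4\int gg'\,dP_X\Big)^n\le\E\exp\Big(4n\int gg'\,dP_X\Big).
\]
Each group of level $j$ adds an independent term $\lambda_j\xi$ to the exponent. Here $\xi\in\{0,\pm1\}$ is symmetric with $\mathbb P(\xi\ne0)=s_j/Z_j$, and
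\[
\lambda_j=4nc_L^2r_j^{2\beta+d}\le T_{j-2}r_j^{2\beta+d}\le w_j.
\]
Using $\cosh\lambda-1\le\lambda^2$ on $[0,1]$, we get
\[
\log(1+\chi^2)\le\sum_{j>i}\frac{s_j^2}{Z_j}\lambda_j^2\le\sum_{j>i}\big(2+8r_j^{2\alpha_j\beta-d}\big)\lambda_j^2.
\]
In case (c) we have $2\alpha_j\beta\ge d$ for all $j$, so the sum is at most $10$. In case (d) there are at most seven terms, and by \eqref{eq:ri}
\[
r_j^{2\alpha_j\beta-d}\lambda_j^2\le T_{j-2}^2r_j^{(2\beta+d)(2\gamma_j+1)}\le\big(T_{j-2}T_{j-1}^{-\gamma_j-1/2}\big)^2\lesssim1.
\]
This proves \eqref{eq:QA}.

\paragraph{Step 3: the regret.} Take $c_0=c'^2/4$, so that $(T_{i-1}r_i^{2\beta+d})^{1/2}\le c'w_i^2/2$. Apply Lemma~\ref{le:event} to each of the at least $T_i/2$ rounds in $(T_{i-1},T_i]$. The regret under $Q$ is at least a constant times
\[
T_iw_i^3\Big(\frac{w_i^{d+4}}{T_{i-1}}\Big)^{\gamma_i}\gtrsim w_i^{d+7}\Lambda^{\rho(M-i)}T^{\eta_i(\bm u,\gamma_i)}\gtrsim T^{\eta_i(\bm u,\gamma_i)}.
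\]
This completes the proof. \qed

\section{Discussion}\label{sec:disc}

\subsection{Extension to general knowledge sets}
The bounds \eqref{eq:upperK} and \eqref{eq:lowerK}, in cases (a) and (c), sharpen Theorems~3 and~4 of \citet{JM25b} as follows.

\begin{theorem}\label{th:K}
Let $\cK$ be a knowledge set, $M\ge2$, and $T$ large. The optimal inflation over fixed-grid policies is $\asymp T^{\psi_M(\cS_\cK,b_\cK)}$. If $\min\cK\ge d/(2\beta)$, then $\RI_\cK^\star$ has the same order.
\end{theorem}

One might expect the condition $\min\cK\ge d/(2\beta)$ to be an artifact of the proof. It is not. Suppose that $\cK$ has at least two points. Put $\alpha_+=\max\cK$ and $\alpha_-=\sup(\cK\setminus\{\alpha_+\})$, and define
\[
\gamma_{\rm fix}=\max\cS_\cK,\qquad\gamma_{\rm ad}=\begin{cases}\gamma(\alpha_-)&\text{if }\alpha_-<d/(2\beta),\\\gamma_{\rm fix}&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{th:adaptive}
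Let $K=2$, and allow the constants to depend on $\cK$. If $\alpha_-<\alpha_+$, then for all $T\ge3$ and $M\ge2$,
\[
c\,\gamma_{\rm ad}^M\log T-C\le\log\RI_\cK^\star\le C\gamma_{\rm ad}^M\log T+C.
\]
If $\alpha_-=\alpha_+$, the upper bound still holds. The lower bound then holds with $\gamma_{\rm ad}$ replaced by any smaller positive number, on which the constants may depend. For fixed-grid policies the same statements hold with $\gamma_{\rm fix}$ in place of $\gamma_{\rm ad}$.
\end{theorem}
\noindent See Appendix~\ref{app:ad} for the proof.

Thus bounded inflation takes $(1+o(1))\log\log T/\log(1/\gamma_{\rm ad})$ batches in general, and $(1+o(1))\log\log T/\log(1/\gamma_{\rm fix})$ with a fixed grid. The two differ exactly when $\alpha_+<\infty$ and $\alpha_-<\min\{\alpha_+,d/(2\beta)\}$. In that case, for every large fixed $M$, a data-dependent grid beats all fixed grids by a power of $T$. Taking $\cK=\{\alpha_-,d/\beta\}$ shows that the threshold $d/(2\beta)$ in Theorem~\ref{th:K} cannot be lowered.

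\subsection{Monotonicity of $\psi_M^\star$ in $M$}
An extra batch helps the oracle as well as the learner. The learner always gains more.
\begin{proposition}\label{pr:mono}
We have $\psi_{M+1}^\star<\psi_M^\star$ for every $M\ge2$.
\end{proposition}
\noindent The proof is in Appendix~\ref{app:mono}.

\subsection{Future directions}
For a general knowledge set extending below $d/(2\beta)$, Theorem~\ref{th:adaptive} does not give the exact exponent of $T$ at a fixed $M$. We have not determined it. Our data-dependent grid is analyzed only for two arms, and elsewhere we have not tracked the dependence of the constants on $K$.

\begin{thebibliography}{99}
\bibitem[Arya(2025)]{Arya25} S. Arya. Batched nonparametric bandits via $k$-nearest neighbor UCB. arXiv:2505.10498, 2025.
\bibitem[Bickel and Ritov(1988)]{BR88} P. J. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A}, 50, 1988.
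\bibitem[Feng(2026)]{Feng26} Y. Feng. Dimension-adaptive batched Lipschitz narrowing without knowing the zooming dimension. arXiv:2609.05214, 2026.
\bibitem[Gao et al.(2019)]{GHRZ19} Z. Gao, Y. Han, Z. Ren and Z. Zhou. Batched multi-armed bandits problem. \emph{NeurIPS}, 2019.
\bibitem[Ingster and Suslina(2003)]{IS03} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem[Jiang and Ma(2024)]{JM25a} R. Jiang and C. Ma. Batched nonparametric contextual bandits. arXiv:2402.17732, 2024.
\bibitem[Jiang and Ma(2025)]{JM25b} R. Jiang and C. Ma. The adaptivity barrier in batched nonparametric bandits: sharp characterization of the price of unknown margin. arXiv:2511.03708, 2025.
\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20} T. Lattimore and C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem[Lepski(1990)]{Lep90} O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35, 1990.
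\bibitem[Ma et al.(2026)]{MCS26} C. Ma, K. Chen and J. Scarlett. Batched kernelized bandits: refinements and extensions. arXiv:2603.12627, 2026.
\bibitem[Perchet and Rigollet(2013)]{PR13} V. Perchet and P. Rigollet. The multi-armed bandit problem with covariates. \emph{Ann. Statist.}, 41, 2013.
\bibitem[Perchet et al.(2016)]{PRCS16} V. Perchet, P. Rigollet, S. Chassang and E. Snowberg. Batched bandit problems. \emph{Ann. Statist.}, 44, 2016.
\bibitem[Rigollet and Zeevi(2010)]{RZ10} P. Rigollet and A. Zeevi. Nonparametric bandits with covariates. \emph{COLT}, 2010.
\end{thebibliography}

\appendix

\section{Proof of the oracle regret bounds (Proposition~\ref{pr:oracle})}\label{app:oracle}

\paragraph{The case $\alpha=\infty$.} For the upper bound, use Theorem~\ref{th:upper} with two batches and $T^{u_1}=\log T$.

For the lower bound, let $R_\pm$ be the regrets of a policy under $P_\pm$. The Kullback--Leibler divergence between the laws of the history under $P_-$ and $P_+$ is a constant times the expected number of pulls of arm~1 under $P_-$. It is therefore at most $CR_-$. The Bretagnolle--Huber inequality states that $\mu(A)+\mu'(A^c)\ge\frac12\exp(-\mathrm{KL}(\mu,\mu'))$; see \citet[Theorem~14.2 and Lemma~15.1]{LS20} for both facts. Apply it to the event that arm~1 is pulled more than $T/2$ times. This gives $R_-+R_+\ge\frac14\Delta_0T\exp(-CR_-)$, so $\max R_\pm\gtrsim\log T$.

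\paragraph{The case $\alpha\le d/\beta$.} Let $\gamma=\gamma(\alpha)$ and $u_i=S_i(\gamma)/S_M(\gamma)$. Then $\eta_i(\bm u,\gamma)=h_M(\gamma)$ for all $i$, and $u_i-u_{i-1}\ge e_M(\gamma)$. Also $u_1\ge\rho$ and $u_2-u_1\ge\rho^2$. Theorem~\ref{th:upper} gives the upper bound for $M\le M_T$. For larger $M$, use $M_T$ batches and $T^{h_{M_T}(\gamma)}\lesssim T^{1-\gamma}$.

If $T^{e_M(\gamma)}\ge C_1$, the lower bound follows from case (b) of Theorem~\ref{th:lower}, since $\cP_\infty\subseteq\cP_\alpha$. Otherwise it suffices to show $R_T^\star(\alpha)\gtrsim T^{1-\gamma}$. Use the construction of Section~\ref{sec:hard} for two batches, with $\alpha_2=\alpha$ and with $r_2$ the largest power of two satisfying $r_2^{2\beta+d}\le1/(4T)$. For any policy, Lemma~\ref{le:event} applies with $n=t-1$ and the sure event. It shows that every round costs $\gtrsim T^{-\gamma}$. \qed

\section{Analysis of the variational problem}\label{app:var}

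\paragraph{Strong convexity.} Write $S=S_M$, so that $h_M''=(2S'^2-SS'')/S^3$. After symmetrizing in $(k,l)$, the coefficient of $\gamma^{N-2}$ in the numerator is
\[
\sum_{k+l=N,\ 0\le k,l<M}\Big(3kl-\tfrac12N(N-1)\Big).
\]
The sum over all $k\in\{0,\dots,N\}$ would be zero. The restriction keeps a central range of $k$, where $kl$ is largest, so every coefficient is nonnegative. The top term is $M(M-1)\gamma^{2M-4}$. Hence $h_M''=e_M''\ge C^{-M}$ on $\cS_0$.

\subsection{Proof of Proposition~\ref{pr:var}}
\paragraph{Parts 1 and 2.} Let $\phi(u)=\min_{\gamma\in\cS}\{\gamma u+h_M(\gamma)\}$, an increasing function. Run \eqref{eq:rec} with an arbitrary real $\psi$. Unrolling it and using $\sum_{i\ge2}p_i(1-\gamma_i)=1-p_1$ gives
\begin{equation}\label{eq:unroll}
u_M=1+\min_{\bm\gamma}\Big(\sum_ip_i\Big)\big(\psi-v(\bm\gamma)+b\kappa(\bm\gamma)\big).
\end{equation}
So $u_M\ge1$ if and only if $\psi\ge\psi_0:=\max(v-b\kappa)$, and $u_M=1$ at $\psi_0$. An exponent grid with objective value $\psi$ lies coordinatewise below the output of the recursion. Its value is therefore at least $\psi_0$.

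The constant chain $\gamma$ has $v-b\kappa=\gamma^{M-1}h_M(\gamma)(h_M(\gamma)-b)$, and every chain has $v\le p_1$. This gives the bounds of part~2 for $\psi_0$, and in particular $\psi_0\ge0$.

Now take $\psi=\psi_0$. Since $h_M(\gamma)>1-\gamma$, we have $\phi(u)>1$ for $u\ge1$. Hence $u_i<1$ for $i<M$. For $u\le1$ we have $\phi(u)\ge u+\rho(1-u)$, so
\[
u_i-u_{i-1}\ge\psi+\rho(1-u_{i-1})>0.
\]
Thus $\bm u$ is an exponent grid of value $\psi_0$, and it is optimal. From $1-u_1\ge\psi=u_1-b$ and $b\le1/(1+\rho)$ we get $1-u_1\ge\rho/4$, so $u_2-u_1\ge\rho^2/4$. The minimizers $\gamma_i$ are nonincreasing because $u_{i-1}$ is strictly increasing.

For later use put $y_i=1-u_i$ and $\tau_i=u_i-u_{i-1}$. Then
\begin{equation}\label{eq:y}
y_i=\gamma_iy_{i-1}-e_M(\gamma_i)-\psi,\qquad y_M=0,\qquad\tau_{i+1}=\phi(u_i)-\phi(u_{i-1})\le\gamma_i\tau_i.
\end{equation}

\paragraph{Part 3.} Let $\bm u^\star$ and $\bm\gamma^\star$ be the grid and the minimizers in \eqref{eq:rec} for $(\cS_0,0)$. By strong convexity, every chain satisfies
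\[
u_i^\star\le\psi_M^\star+\gamma_iu_{i-1}^\star+h_M(\gamma_i)-\tfrac12C^{-M}(\gamma_i-\gamma_i^\star)^2.
\]
Multiply by $p_i\ge\rho^M$ and sum over $i$. After enlarging $C$, we obtain $v(\bm\gamma)\le\psi_M^\star-C^{-M}\|\bm\gamma-\bm\gamma^\star\|_\infty^2$. This proves uniqueness.

The function $\kappa$ takes values in $[0,\gmax^{M-1}]$, and it is $C^M$-Lipschitz for $\|\cdot\|_\infty$. Enlarging $C$ again,
\begin{equation}\label{eq:pert}
0\le\psi_M(\cS_0,b)-(\psi_M^\star-b\kappa_M)\le\min\{b\gmax^{M-1},\,C^Mb^2\}.
\end{equation}
Take $b=b_T$ and multiply by $\log T$. The first bound becomes $\gmax^{M-1}\log\log T$. If this exceeds $1$, then $C^M$ is at most a power of $\log\log T$, and the second bound $C^M(\log\log T)^2/\log T$ is $O(1)$.

\paragraph{Part 4.} By \eqref{eq:pert} and $\kappa_M\le\psi_M^\star/\rho^2$, we have $\psi\ge0.995\,\psi_M^\star$. With $x=(2/3)^M$, the chain $(\frac23,\dots,\frac23,\frac12)$ gives
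\[
\psi_M^\star\ge v_M:=\Big(\frac{9x}8-\frac{x(1-9x/4)}{2(1-x)}-\frac1{2(2^M-1)}\Big)\Big/\Big(\frac52-\frac{9x}4\Big).
\]
By convexity, the function
\[
H_M(\gamma)=\gamma e_M'(\gamma)-e_M(\gamma)=e_M(\gamma)\Big(\frac M{1-\gamma^M}-\frac1{1-\gamma}\Big)
\]
is increasing. If $\gamma_M<\gmax$, optimality of $\gamma_M$ gives $y_{M-1}\le e_M'(\gamma_M)$, and \eqref{eq:y} gives $\psi\le H_M(\gamma_M)$. Consequently, for $\gamma\le1/2$,
\begin{equation}\label{eq:H}
H_M(\gamma)<0.995\,v_M\quad\Longrightarrow\quad\gamma_M>\gamma.
\end{equation}

For $M\ge10$ we have $2^Mv_M\ge\frac14(\frac43)^M-0.201$ and $2^MH_M(\frac12)\le\frac M2-0.99$. At $M=10$ these bounds are about $4.238$ and $4.01$. At each further step the first grows by more than $1$ and the second by $\frac12$. So \eqref{eq:H} gives $\gamma_M>1/2$.

For $3\le M\le9$, direct evaluation gives the following values.
\[
\begin{array}{c|ccccccc}
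M&3&4&5&6&7&8&9\\\hline
v_M\ge&.1045&.0586&.0356&.02267&.01474&.00970&.00643\\
z_M&.08&.05&.035&.0225&.0145&.0095&.006\\
H_M(\frac12-2z_M)\le&.0435&.0385&.0283&.0206&.0141&.0091&.0057
\end{array}
\]
In each column $H_M(\frac12-2z_M)<z_M<0.995\,v_M\le\psi$. Hence $\gamma_M>\frac12-2z_M$, which exceeds both $\frac13$ and $\frac12-2\psi$.

The inequality $u_{j-2}\le(\gamma_j+\frac12)u_{j-1}$ is trivial if $\gamma_j\ge\frac12$. Otherwise $\gamma_M\le\gamma_j<\frac12$, and \eqref{eq:y} gives
\[
u_{j-1}-u_{j-2}\ge\tau_M=y_{M-1}\ge\psi/\gamma_M\ge2\psi>\tfrac12-\gamma_j\ge(\tfrac12-\gamma_j)u_{j-1}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{pr:mono}}\label{app:mono}
Let $N=M+1$ and $n=N-2$. Let $\psi=\psi_N^\star$, and let $\gamma_i,p_i,y_i,\tau_i$ belong to the problem with $N$ batches and $(\cS,b)=(\cS_0,0)$. We show that the shortened chain $(\gamma_3,\dots,\gamma_N)$ has value greater than $\psi$ in the problem with $M$ batches.

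\paragraph{Step 1: reduction.} Put $\tilde y_2=y_1=1-\psi$ and $\tilde y_i=\gamma_i\tilde y_{i-1}-e_M(\gamma_i)-\psi$ for $3\le i\le N$. As in \eqref{eq:unroll}, it suffices to show that $\tilde y_N>0$. Subtracting the recursion \eqref{eq:y} for $N$ batches gives
\[
\tilde y_N=p_2\tau_2-\sum_{i=3}^Np_i(e_M-e_N)(\gamma_i).
\]
Also $p_i\tau_i\le p_2\tau_2\gamma_2/\gamma_i$ by \eqref{eq:y}. Fix $i\ge3$ and put $x=\gamma_2/\gamma_i\ge1$. It is enough to prove that
\begin{equation}\label{eq:goal}
nx\,(e_M-e_N)(\gamma_i)<\tau_i.
\end{equation}

Let $\zeta(\gamma)=\gamma^{N-1}/S_N(\gamma)^2$. Since $\gamma_i\le1/x$,
\[
(e_M-e_N)(\gamma_i)=\zeta(\gamma_i)\frac{S_N(\gamma_i)}{S_{N-1}(\gamma_i)}\le\zeta(\gamma_i)\Big(1+\frac1{xS_{n+1}(x)}\Big).
\]
By part~4 of Proposition~\ref{pr:var} we have $\gamma_i>\rho$, so optimality of $\gamma_i$ gives $y_{i-1}\ge e_N'(\gamma_i)$. The identity $e_N+(1-\gamma)e_N'=N\zeta$ then yields
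\[
\tau_i=\psi+e_N(\gamma_i)+(1-\gamma_i)y_{i-1}\ge\psi+N\zeta(\gamma_i).
\]
Part~2 gives $\psi\ge\zeta(\gamma_2)$. The function $s\mapsto-\log\zeta(\exp(-s))$ is convex, so
\[
\frac{\zeta(\gamma_2)}{\zeta(\gamma_i)}\ge\frac{\zeta(1)}{\zeta(1/x)}=\frac{S_N(x)^2}{N^2x^{N-1}}=:V\ge1.
\]
With $z=n(x-1)$, inequality \eqref{eq:goal} therefore follows from
\begin{equation}\label{eq:goal2}
z+n/S_{n+1}(x)<2+V.
\end{equation}

\paragraph{Step 2: proof of \eqref{eq:goal2}.} This is clear for $z\le2$. For $z>2$ we have $S_{n+1}(x)\ge(n+1)(1+z/2)>2n$, so it suffices to show $V\ge z-\frac32$.

Let $w=x+x^{-1}-2$. The expansion of the Chebyshev polynomial $x^N+x^{-N}$ in powers of $w$ has nonnegative coefficients, and it gives
\[
V=\frac{x^N+x^{-N}-2}{N^2w}\ge1+\frac{N^2-1}{12}w+\frac{(N^2-1)(N^2-4)}{360}w^2.
\]
Moreover, $(N^2-4)w=(n+4)z^2/(n+z)\ge\min\{z^2,4z\}$. For $z\ge4$ this gives $V-z+\frac32\ge\frac2{45}(z-\frac{15}2)^2\ge0$. For $z\le4$, use $z^4\ge18z^2-81$ to get $V-z+\frac32\ge2.275-z+\frac2{15}z^2>0$. \qed

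\section{Proof of Theorem~\ref{th:adaptive}}\label{app:ad}

Write $\gamma_\pm=\gamma(\alpha_\pm)$ when $\alpha_\pm$ is finite.

\subsection{The lower bounds}
Let $\alpha'\in\cK\setminus\{\alpha_+\}$ and $\gamma'=\gamma(\alpha')$. Apply \eqref{eq:lowerK} with $\cS=\{\gamma'\}$, for which (b) holds. We have $h_M(\gamma')-b_\cK\gtrsim1$. This is clear if $\alpha_+=\infty$, and otherwise $h_M(\gamma')-h_M(\gamma_+)\ge\rho^2(\gamma_+-\gamma')$. Part~2 of Proposition~\ref{pr:var} gives $\psi\gtrsim\gamma'^M$. Take $\alpha'=\alpha_-$ if $\alpha_-<\alpha_+$, and $\alpha'$ close to $\alpha_+$ otherwise.

What remains is the bound with $\gamma_+$ when $\alpha_-<\alpha_+<\infty$ and either the grid is fixed or $\alpha_-\ge d/(2\beta)$. Apply \eqref{eq:lowerK} with $\cS=\{\gamma_-,\gamma_+\}$, for which (a) or (c) holds. The chain $(\gamma_+,\dots,\gamma_+,\gamma_-)$ gives
\[
\psi\ge\rho\gamma_-\Big(\frac1{S_M(1/\gamma_+)}-\frac1{S_M(1/\gamma_-)}\Big)\gtrsim\gamma_+^M,
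\]
because $S_M(1/\gamma_-)\ge\frac12(1+\gamma_+/\gamma_-)S_M(1/\gamma_+)$.

\subsection{The upper bounds}
The bound with $\gamma_{\rm fix}$ follows from \eqref{eq:upperK} and part~2 of Proposition~\ref{pr:var}. It remains to treat $\alpha_+<\infty$ and $\gamma_-<\min\{\gamma_+,\frac12\}$.

Fix an integer $J\ge1$ with $\gamma_+^J<\min\{\gamma_+,\frac12\}-\gamma_-$. Then fix $M_0\ge J+3$ with
\[
\gamma_+^{M_0}\le\rho\gamma_+^J\min\{\gamma_+-\gamma_-,\rho/3\}.
\]
For $M<M_0$ the claim is trivial with a large $C$. For $M>M_T$ it follows from \eqref{eq:upperK}. So let $M_0\le M\le M_T$. All $o(1)$ terms below are uniform in this range. We construct a policy with $\RI_\cK\lesssim T^{\gamma_-^{M-J-1}}$.

\paragraph{Step 1: two grids.} Let $u_j=S_j(\gamma_+)/S_M(\gamma_+)$, $y_j=1-u_j$ and $y_0=1$. Then
\[
\rho\gamma_+^J\le u_{J+1}-u_J\le y_J\le\gamma_+^J,\qquad\eta_j(\bm u,\gamma)=1-\gamma+e_M(\gamma_+)-(\gamma_+-\gamma)y_{j-1}.
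\]
For $\gamma\le\gamma_-$, it follows that $\eta_j(\bm u,\gamma)\le1-\gamma+\gamma_+^M$ for all $j$, and that $\eta_j(\bm u,\gamma)\le1-\gamma$ for $j\le J+1$.

Define $\bm u'$ by $u_j'=u_j$ for $j\le J+1$, by $1-u_j'=\gamma_-^{j-J-1}y_{J+1}$ for $J+1<j<M$, and by $u_M'=1$. Then $\eta_j(\bm u',\gamma)\le1-\gamma+\gamma_-^{M-J-1}$ for all $j$ and all $\gamma\le\gamma_-$.

Let $\pi$ and $\pi'$ be \alg{} with the grids $\bm u$ and $\bm u'$. By Theorem~\ref{th:upper}, $\pi$ has bounded inflation on $\cP_{\alpha_+}$. For $\alpha\le\alpha_-$, the policy $\pi'$ has inflation $\lesssim T^{\gamma_-^{M-J-1}}$ on $\cP_\alpha$. The two policies coincide in the first $J+1$ batches. Our policy runs these batches and then uses a test to choose between them.

\paragraph{Step 2: the test.} Let $k$ be the least integer with $2^{k\beta/2}\ge\log^2T$. Then $q_k=T^{-o(1)}$, $k<\ell_1$, and $\epsilon_0:=\epsilon(r_{k,J})=T^{-\rho u_J+o(1)}$. There are only polynomially many tests near the support. By \eqref{eq:acc}, with probability at least $1-1/T$, all those in layers $k'\ge k$ of the first $J$ batches are accurate, and so are the screening tests near the support. Condition on the first $J$ batches, and assume this event.

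For a round $t$ of batch $J+1$, put $W_t=0$ unless the round is in layer $k$ and its list has two arms. In that case put $W_t=2Y_t/q_k$ if $a_t=1$, and $W_t=-2Y_t/q_k$ if $a_t=2$. The pairs $(X_t,W_t)$ are i.i.d., and $|W_t|\le T^{o(1)}$. With $F=f^{(1)}-f^{(2)}$, we have
\[
g(x):=\E[W_t\mid X_t=x]=\omega(x)F(x),\qquad0\le\omega\le1.
\]
By Lemma~\ref{le:lists}, on the support $\omega=1$ where $|F|\le\epsilon_0$, and $\omega=0$ where $|F|>9\epsilon_0$.

Let $r=T^{-1/(2\beta+d)}$ and $\theta_0=T^{-\rho-\gamma_-}$, and define
\[
\theta=r^{-d}\iint g(x)g(x')\one\{\|x-x'\|_\infty\le r\}\,dP_X(x)\,dP_X(x').
\]
Take $\lceil\log^2T\rceil$ disjoint groups of $m=\lceil T^{u_J}\rceil$ rounds from batch $J+1$. In each group, average $r^{-d}W_sW_t\one\{\|X_s-X_t\|_\infty\le r\}$ over the pairs $s\ne t$. This U-statistic has mean $\theta$. By Assumption~\ref{as:dens} and $|g|\le9\epsilon_0$, its variance is at most
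\[
T^{o(1)}\Big(\frac{\epsilon_0^2}m+\frac{r^{-d}}{m^2}\Big)\le T^{-2\rho-1+2\gamma_+^J+o(1)}=o(\theta_0^2).
\]
By the inequalities of Chebyshev and Hoeffding, the median $\hat\theta$ of the group statistics satisfies $|\hat\theta-\theta|\le\theta_0/2$ with probability at least $1-1/T$. Our policy continues as $\pi'$ if $\hat\theta>\theta_0$, and as $\pi$ otherwise.

\paragraph{Step 3: the class $\cP_{\alpha_+}$.} Here
\[
|\theta|\le\bar c\int g^2\,dP_X\lesssim\epsilon_0^{2+\alpha_+}\le T^{-\rho-\gamma_++\gamma_+^J+o(1)}=o(\theta_0).
\]
So the policy follows $\pi$ with probability at least $1-2/T$, and its regret is at most $R_T(\pi;P)+2$.

\paragraph{Step 4: the classes $\cP_\alpha$ with $\alpha\le\alpha_-$.} Let $\gamma=\gamma(\alpha)$ and $\epsilon_1=2\epsilon(r)\asymp T^{-\rho}$. Note that $\epsilon_1=o(\epsilon_0)$. For $\|x-x'\|_\infty\le r$ we have $|F(x)-F(x')|\le\epsilon_1$. So $g(x)g(x')$ can be negative only if $|F|\le\epsilon_1$ at both points. If instead $2\epsilon_1<|F(x)|\le\epsilon_0/2$, then $g=F$ at both points and $g(x)g(x')\ge\epsilon_1|F(x)|$. Hence
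\[
\theta\ge\underline c\,\epsilon_1\big(G(\epsilon_0/2)-G(2\epsilon_1)\big)-\bar c\,\epsilon_1G(\epsilon_1),\qquad\text{where }G(\epsilon_1)\le G(2\epsilon_1)\lesssim T^{-\gamma}.
\]
So there is a constant $C_2$ such that $G(\epsilon_0/2)>C_2T^{-\gamma}$ implies $\theta\ge2\theta_0$. In that case the policy follows $\pi'$ with probability at least $1-2/T$, and its regret is at most $R_T(\pi';P)+2$.

Suppose instead that $G(\epsilon_0/2)\le C_2T^{-\gamma}$. The regret is always at most $R_T(\pi;P)+R_T(\pi';P)$, so it suffices to show $R_T(\pi;P)\lesssim T^{1-\gamma}$. The first $J+1$ batches satisfy this bound by Step~1 and \eqref{eq:batch}. For batch $i+1$ with $i\ge J+1$, split the sum in \eqref{eq:round} according to the layer $l$.

The layers with $9\epsilon(r_{l,i})\le\epsilon_0/2$ cost $\lesssim T^{-\gamma}$ per round. Every other layer has $2^{l\beta}\ge T^{\rho(u_{J+1}-u_J)-o(1)}$, so the sum of $2^{-l\beta/2}$ over these layers is at most $T^{-\rho^2\gamma_+^J/3}$. By \eqref{eq:term} and \eqref{eq:batch}, their total cost is
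\[
\lesssim T^{1-\gamma+\gamma_+^M-\rho^2\gamma_+^J/3}\le T^{1-\gamma}.
\]
Since $R_T^\star(\alpha)\gtrsim T^{1-\gamma}$, the proof is complete. \qed

\end{document}
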